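\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\U{\mathcal U}
\def\K{\mathcal K}
\def\PP{\mathbb P}
\def\dcl{\operatorname{dcl}}
\def\acl{\operatorname{acl}}
\def\tp{\operatorname{tp}}
\def\stp{\operatorname{stp}}
\def\cb{\operatorname{Cb}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef
\nn=12854\hss$#1\nn$\kern1.4\wd0\hss}\hbox to
0pt{\hss$#1\mid$\hss}\lower.9\ht0 \hbox to
0pt{\hss$#1\smile$\hss}\kern\wd0}
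\def\nind{\mathop{\mathpalette\Notind{}}}

\begin{document}

\title[An unconditional abstract Dixmier-Moeglin equivalence]{Isolation in finite rank:\\ an unconditional abstract Dixmier-Moeglin equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03C45, 03C95}
\keywords{isolated types, minimal types, totally transcendental theories, superstable theories}

\begin{abstract}
Suppose $T$ is superstable. It is shown that a finite rank type $\tp(a/A)$ is isolated if and only if every rank one type $\tp(c/Ab)$ with $b,c\in\acl(Aa)$ is isolated. It follows that the characterisation of isolation which Le\'on S\'anchez and Moosa obtained under a form of the Zilber dichotomy is valid in all totally transcendental theories, answering their question. The criterion fails in stable theories. With regular types in place of rank one types it holds in all ranks below $\omega\cdot2$, and fails in rank $\omega\cdot 2$.
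\end{abstract}

\maketitle

\section{Introduction}

\noindent
Fix a complete stable theory $T$ that eliminates imaginaries, and a large saturated model $\U$ of $T$. Rank means $U$-rank, and a type is \emph{minimal} when it is stationary of rank one. For $T$ totally transcendental, Le\'on S\'anchez and Moosa~\cite{LSM} considered the following property of a type $p=\tp(a/A)$.
\begin{itemize}
\item[($\dagger$)]
For all $b\in\acl(Aa)$ and all nonisolated minimal $q\in S(Ab)$, $\displaystyle a\ind_{Ab}q(\U)$.
\end{itemize}
They showed that isolated types have this property. Their main theorem~\cite[Theorem~3.2]{LSM} is the converse for types of finite rank, under the assumption that each minimal type which is not locally modular is nonorthogonal to some nonisolated minimal type over~$\emptyset$. They asked whether the converse holds without this assumption~\cite[Question~2.4]{LSM}. As far as we know the question has remained open.

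The background is the Dixmier-Moeglin equivalence. Its differential-algebraic form says that weak orthogonality to the constants implies isolation, which is false in general~\cite{pdme}, and ($\dagger$) is the correction proposed in~\cite{LSM}; see also the survey~\cite[\S6]{survey}. In differentially closed fields and in compact complex manifolds the assumption is supplied by the Zilber dichotomy. But it is a real restriction. It fails for an infinite family of unrelated algebraically closed fields, and for the variants of Hrushovski's strongly minimal sets~\cite{newsm} in which no element is algebraic over~$\emptyset$.

We answer the question, and prove somewhat more:
\emph{If $T$ is superstable, then a finite rank type $\tp(a/A)$ is isolated if and only if $\tp(c/Ab)$ is isolated whenever $b,c\in\acl(Aa)$ and $U(c/Ab)=1$. If $T$ is totally transcendental, then this is equivalent to}~($\dagger$).
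See Theorem~\ref{main}. Thus the assumption can be dropped, the minimal type responsible for nonisolation is always realised inside $\acl(Aa)$, and total transcendentality can be relaxed. The theorem also shows that at most $U(p)$ rank one types need to be tested. In \S\ref{sectstable} we show that superstability cannot be weakened to stability. In \S\ref{sectinf} we determine the rank at which the natural extension to infinite rank first fails.

As in~\cite{LSM}, one breaks $p$ into indecomposable pieces, and the difficulty lies with the pieces that are almost internal to a non-locally-modular minimal type. In~\cite{LSM} the assumption provides a minimal type over the base, to which the binding group theorem is then applied. In general no such type is available, and our argument uses no groups. We show instead that if an indecomposable type $\tp(a/A)$ is nonisolated, then all of its realisations in the prime model over $Aa$ are algebraic over $Aa$, and that this is impossible in rank greater than one. This is carried out in \S\ref{sectprim}, and relies on structure theorems of Buechler~\cite{buechler} and of Moosa and Pillay~\cite{MP}. Isolation results of a different kind for non-locally-modular types, in classifiable theories, appear in~\cite{HS} and~\cite{BHHL}; we do not use them.

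Our reference for forking, weight and regular types is~\cite{gst}. Lower case letters denote finite tuples. The following hold in any theory.
\begin{enumerate}
\item $\tp(ab/A)$ is isolated exactly when both $\tp(b/A)$ and $\tp(a/Ab)$ are.
\item If $\tp(a/A)$ is isolated then so is $\tp(c/Ab)$, for all $b,c\in\acl(Aa)$. If $\stp(a/A)$ is isolated then so is $\tp(a/A)$.
\end{enumerate}
Here (2) comes from (1), since algebraic types are isolated. When $T$ is totally transcendental we also use the following standard facts.
\begin{enumerate}
\setcounter{enumi}{2}
\item Over any set $A$ there is a prime model, and the types over $A$ that it realises are the isolated ones.
\item If $N$ is a proper elementary submodel of $M$, then $\tp(d/N)$ is regular for some $d\in M\setminus N$.
\item If $N$ is a model and $\tp(a/Nd)$ is isolated, then $d$ dominates $a$ over $N$. That is, whatever is independent from $d$ over $N$ is independent from $a$ over $N$.
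\end{enumerate}

\bigskip
\section{Isolation of primitive types}
\label{sectprim}

\noindent
Call a nonalgebraic type $\tp(a/A)$ \emph{primitive} if for every $b\in\acl(Aa)$, either $b\in\acl(A)$ or $a\in\acl(Ab)$. This is the condition of admitting no proper fibrations from~\cite{MP}, with $\acl(Aa)$ in place of $\dcl(Aa)$. The goal of this section is:

\begin{theorem}\label{primitive}
Suppose $T$ is superstable and $\tp(a/A)$ is primitive of finite rank at least two. Then $\stp(a/A)$, and hence $\tp(a/A)$, is isolated.
\end{theorem}

We quote two results.

\begin{fact}[Buechler {\cite[Theorem~A]{buechler}}]\label{buechler}
Suppose $T$ is superstable and $U(a/A)$ is a successor ordinal. Then there is $c\in\acl(Aa)\setminus\acl(A)$ such that either $U(c/A)=1$ or $\stp(c/A)$ has finite Morley rank.
\end{fact}

\begin{fact}[Moosa and Pillay {\cite[Proposition~2.3]{MP}}]\label{mp}
Suppose $T$ has finite rank, $\tp(a/A)$ is stationary and nonalgebraic, and $a\in\acl(Ab)$ for every $b\in\dcl(Aa)\setminus\acl(A)$. Then one of the following holds.
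\begin{itemize}
\item[(a)] There are $B\supseteq A$ with $a\ind_AB$, and a non-locally-modular minimal $r\in S(B)$, such that $a$ is interalgebraic over $B$ with a tuple of independent realisations of $r$.
\item[(b)] $a$ is interalgebraic over $A$ with a tuple of independent realisations of a locally modular minimal type over $A$.
\end{itemize}
\end{fact}

Our first lemma uses semi-isolation, a notion that goes back to Pillay~\cite{pillay83}. One says that $u$ \emph{semi-isolates} $v$ over $A$ if some formula $\phi(u,y)\in\tp(v/Au)$ implies $\tp(v/A)$. This relation is reflexive. It is also transitive: if $\phi(u,y)$ witnesses it for $(u,v)$, and $\psi(v,z)$ for $(v,w)$, then $\exists y\,(\phi(u,y)\wedge\psi(y,z))$ witnesses it for $(u,w)$. The device of maximising a rank in the proof is familiar from Zilber's indecomposability theorem.

\begin{lemma}\label{semi}
Suppose $A=\acl(A)$, $p\in S(A)$ has finite rank, and $a,a'$ are realisations of $p$ such that $\tp(a'/Aa)$ is isolated and $\acl(Aa)\cap\acl(Aa')=A$. Then $p$ is isolated.
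\end{lemma}

\begin{proof}
We suppress $A$ from the notation. Among all pairs $(u,v)$ of realisations of $p$ such that $u$ semi-isolates $v$, choose one with $U(v/u)$ maximal. Applying an automorphism, we may assume $u=a'$. Replacing $v$ by a conjugate over $a'$, we may also assume $v\ind_{a'}a$. Since $a$ semi-isolates $a'$, it semi-isolates $v$. By maximality,
$$U(v/a)\leq U(v/a')=U(v/aa')\leq U(v/a),$$
and so $v\ind_aa'$ as well. The canonical base of $\stp(v/aa')$ therefore lies in $\acl(a)\cap\acl(a')=A$. In particular $v\ind a'$.

Let $\phi(a',y)$ witness that $a'$ semi-isolates $v$, and let $\chi(y)$ be the $\phi$-definition of the stationary type $p(x)$. It is a formula over $A$, and it holds of $v$ because $a'\ind v$. Suppose $\chi(v')$ holds, and take $u'\models p$ independent from $v'$. Then $\phi(u',v')$ holds. Since $\phi(u',y)$ implies $p(y)$, we get $v'\models p$. So $\chi$ isolates $p$.
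\end{proof}

The next lemma will supply many realisations of a type inside a prime model.

\begin{lemma}\label{many}
Suppose $T$ is totally transcendental, $N$ is a model, and $q=\tp(a/N)$ is minimal and nontrivial. Then the set $S:=q(\U)\cap\acl(Na)$ is infinite, and $\cb(q)\subseteq\dcl(S)$.
\end{lemma}

\begin{proof}
By nontriviality there is $B\supseteq N$ over which the nonforking extension of $q$ has three realisations that are pairwise independent but not independent. We may take the first to be $a$; call the second $c$. Letting $e$ consist of the third together with a suitable finite tuple from $B$, we have
$$e\ind_Na,\qquad c\in\acl(Nae),\qquad a\in\acl(Nce),\qquad c\notin\acl(Na).$$
Let $\theta\in q$ have the same Morley rank as $q$, and Morley degree one. Choose a formula $\rho(x,z,w)$ over $N$ that is true of $(a,c,e)$, implies $\theta(z)$, has only finitely many solutions $z$ for each $(x,w)$, and has only finitely many solutions $x$ for each $(z,w)$.

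Let $c_1,\dots,c_m\in\acl(Na)$. The formula
$$\exists z\,\Big(\rho(a,z,w)\wedge\bigwedge_{i\leq m}z\neq c_i\Big)$$
belongs to $\tp(e/\acl(Na))$. This type does not fork over the model $N$, so the formula is satisfied by some $e'$ from $N$. A corresponding witness $c'$ differs from each $c_i$, satisfies $\theta$, and is interalgebraic with $a$ over $N$. Thus $\tp(c'/N)$ contains $\theta$ and has the same Morley rank as $q$, and so it equals $q$. This shows that $S$ is infinite.

Now let $\sigma$ be an automorphism of $\U$ fixing $S$ pointwise. The partial type $q\cup\sigma(q)$ has infinitely many realisations, and hence has one that is not algebraic over $N\cup\sigma(N)$. By minimality, its type over $N\cup\sigma(N)$ is a nonforking extension of both $q$ and $\sigma(q)$. These two types are therefore parallel, so $\sigma$ fixes $\cb(q)$ pointwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{primitive}]
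We may assume $A=\acl(A)$. Let $p=\tp(a/A)$. By primitivity, the element $c$ given by Fact~\ref{buechler} is interalgebraic with $a$ over $A$. Since $U(p)\geq2$, it follows that $p$ has finite Morley rank. Let $X$ be an $A$-definable set of finite Morley rank containing $a$, and pass to the structure induced on $X$ by the $A$-definable sets, together with its imaginaries. As $X$ is stably embedded, $p$ remains primitive of the same rank, and whether it is isolated is unaffected. So we may assume that $T$ is totally transcendental of finite rank, that $A=\emptyset$, and that $\acl(\emptyset)=\dcl(\emptyset)$.

Assume, for a contradiction, that $p$ is nonisolated. Let $M$ be a prime model over~$a$.

\smallskip\noindent
\emph{Step 1: every realisation of $p$ in $M$ lies in $\acl(a)$.}
Let $a'\in M$ realise $p$. Then $\tp(a'/a)$ is isolated, so by Lemma~\ref{semi} there is $b\in\acl(a)\cap\acl(a')$ with $b\notin\acl(\emptyset)$. Primitivity of $\tp(a')$ gives $a'\in\acl(b)\subseteq\acl(a)$.

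\smallskip\noindent
\emph{Step 2: there is $N\prec M$ such that $\tp(a/N)$ has weight one.}
The model $M$ contains a prime model over $\emptyset$, which omits $p$. By Zorn's lemma there is therefore an $N\prec M$ that is maximal among the elementary submodels of $M$ not containing $a$. By~(4), choose $d\in M\setminus N$ with $\tp(d/N)$ regular. There is a prime model over $Nd$ inside $M$, and by maximality of $N$ it contains $a$. So $\tp(a/Nd)$ is isolated, and by~(5), $d$ dominates $a$ over $N$. Since regular types have weight one and $a\notin N$, the type $q:=\tp(a/N)$ has weight one.

\smallskip\noindent
\emph{Step 3: $q$ is minimal and nontrivial.}
Apply Fact~\ref{mp} to $p$. Case~(b) would give a rank one element of $\acl(a)$, which is impossible as $p$ is primitive of rank at least two. So let $B$ and $r$ be as in case~(a), with $a$ interalgebraic over $B$ with realisations $e_1,\dots,e_\ell$ of $r$. Conjugating over $a$, we may assume $B\ind_aN$. Together with $B\ind a$ this gives $B\ind aN$, and hence $a\ind_NB$.

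Over $NB$, the tuple $a$ is interalgebraic with a maximal independent family of nonalgebraic $e_i$'s, say of size $m$. Both the rank and the weight of $\tp(a/NB)$ are then equal to $m$. Both are preserved by nonforking extension, so $U(q)=m=1$ by Step~2. Moreover $q$ is nonorthogonal to $r$, so it is not locally modular, and in particular not trivial.

\smallskip\noindent
\emph{Step 4: the contradiction.}
Let $S=q(\U)\cap\acl(Na)$, and let $e$ be a finite tuple interdefinable with $\cb(q)$. The elements of $S$ are realisations of $p$ in $M$, so $S\subseteq\acl(a)$ by Step~1. By Lemma~\ref{many}, $e\in\dcl(S)\subseteq\acl(a)$. But $U(a/e)=U(q)=1$. Hence $a\notin\acl(e)$, and also $e\notin\acl(\emptyset)$ because $U(p)\geq2$. This contradicts primitivity.
\end{proof}

Here is a first consequence. In the terminology of Freitag and Moosa~\cite{FM}, it says that finite rank types whose degree of nonminimality exceeds one are isolated.

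\begin{corollary}
Suppose $T$ is superstable and $p\in S(A)$ is stationary of finite rank at least two. If any two realisations of $p$ are either independent or interalgebraic over $A$, then $p$ is isolated.
\end{corollary}

\begin{proof}
It is enough to see that $p$ is primitive, which is~\cite[Lemma~3.2]{FM}. Indeed, suppose $a\models p$ and $b\in\acl(Aa)$ with $a\notin\acl(Ab)$. Take $a'\models\tp(a/Ab)$ with $a'\notin\acl(Aa)$. Then $a\ind_Aa'$, and so $b\in\acl(Aa)\cap\acl(Aa')=\acl(A)$.
\end{proof}

\bigskip
\section{Sufficiency of~($\dagger$) in general}
\label{sectmain}

\noindent
By a \emph{composition series} for $\tp(a/A)$ we mean a sequence $a_0=\emptyset,a_1,\dots,a_n$ of tuples from $\acl(Aa)$, each a subtuple of the next, such that $a\in\acl(Aa_n)$ and each \emph{step} $\tp(a_i/Aa_{i-1})$ is primitive.

Every finite rank type has one. Given $a_{i-1}$ with $a\notin\acl(Aa_{i-1})$, choose $c\in\acl(Aa)\setminus\acl(Aa_{i-1})$ of least rank over $Aa_{i-1}$, and put $a_i=a_{i-1}c$. By additivity of finite rank this step is primitive, and the process stops after at most $U(a/A)$ steps.

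\begin{theorem}\label{main}
Suppose $T$ is superstable and $p=\tp(a/A)$ is of finite rank. Fix a composition series $a_0,\dots,a_n$ for $p$. The following are equivalent:
\begin{itemize}
\item[(i)] $p$ is isolated;
\item[(ii)] $\tp(c/Ab)$ is isolated for all $b,c\in\acl(Aa)$ with $U(c/Ab)=1$;
\item[(iii)] those steps $\tp(a_i/Aa_{i-1})$ that are of rank one are isolated.
\end{itemize}
If $T$ is totally transcendental, then these are also equivalent to
\begin{itemize}
\item[(iv)] $p$ satisfies~{\em ($\dagger$)}.
\end{itemize}
\end{theorem}

\begin{proof}
That (i) implies (ii) is a case of~(2), and (ii) clearly implies (iii). Assume~(iii). The steps of rank at least two are isolated by Theorem~\ref{primitive}, so all the steps are isolated. By~(1), $\tp(a_n/A)$ is isolated. As $a\in\acl(Aa_n)$, so is $p$, by~(2).

Now let $T$ be totally transcendental. That (i) implies (iv), for types of any rank, is~\cite[Proposition~2.1]{LSM}. Finally, suppose that $b,c$ witness the failure of~(ii). Since types have finite multiplicity, there is $b'\in\acl(Ab)$ such that $q:=\tp(c/Abb')$ is stationary, and hence minimal. By~(1), $q$ is nonisolated. As $c\in\acl(Aa)\setminus\acl(Abb')$ we have $a\nind_{Abb'}c$, so that (iv) fails.
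\end{proof}

\begin{remark}
Taking the first nonisolated step of a composition series, one sees that when $p$ is nonisolated the failure of~(ii) is witnessed with $\tp(b/A)$ isolated. On the other hand, one cannot restrict $b$ to $\dcl(Aa)$ in~($\dagger$), as is shown in~\cite[Example~4.3]{LSM}.
\end{remark}

\bigskip
\section{The case of stable theories}
\label{sectstable}

\noindent
Theorems~\ref{primitive} and~\ref{main} do not survive the passage from superstable to stable.

\begin{example}[A projective plane]\label{plane}
Let $F$ be a large saturated separably closed field of characteristic $\ell>0$ and degree of imperfection one. Then $F$ is stable, and $k:=\bigcap_nF^{\ell^n}$ is an algebraically closed subfield of $U$-rank one~\cite{delon}. Let $T$ be the theory of $\PP^2(F)$ with the collinearity relation and a predicate $P_n$ for each $\PP^2(F^{\ell^n})$. Then $T$ is stable, and $\{P_n(x):n<\omega\}$ determines a nonisolated primitive type $p$ of rank two. In particular, $p$ satisfies~(ii) of Theorem~\ref{main} vacuously.
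\end{example}

\begin{proof}
The structure is interpretable in $F$, and so is stable and saturated. The group $\operatorname{PGL}_3(k)$ acts on it by automorphisms, and is $2$-transitive on $\bigcap_nP_n=\PP^2(k)$. So $p$ is complete. It is nonisolated because the $P_n$ are strictly decreasing. Once the standard frame is named the structure is bi-interpretable with $F$, and hence $U(p)=2$.

By $2$-transitivity, all pairs of distinct realisations of $p$ have the same type, and so they are all independent. Suppose $a\models p$ and $b\in\acl(a)$, with $a\notin\acl(b)$. Taking $a'\neq a$ realising $\tp(a/b)$, we get $b\in\acl(a)\cap\acl(a')=\acl(\emptyset)$. So $p$ is primitive.
\end{proof}

\bigskip
\section{The case of infinite rank}
\label{sectinf}

\noindent
In infinite rank the role of the minimal types is taken by the regular types. Write $(\dagger)_{\mathrm{reg}}$ for condition~($\dagger$) with $q$ ranging over all nonisolated stationary regular types in $S(Ab)$. It is at least as strong as ($\dagger$), and one may hope that it always implies isolation. We show that $\omega\cdot2$ is the least rank in which it does not.

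\begin{proposition}\label{omega}
Suppose $T$ is superstable and $U(a/A)<\omega\cdot2$. Then $\tp(a/A)$ is isolated if and only if $\tp(c/Ab)$ is isolated for all $b,c\in\acl(Aa)$ with $\stp(c/Ab)$ regular. If $T$ is totally transcendental, then $(\dagger)_{\mathrm{reg}}$ implies that $\tp(a/A)$ is isolated.
\end{proposition}

\begin{proof}
Left to right is~(2). For the converse, since minimal types are regular, Theorem~\ref{main} allows us to assume $U(a/A)\geq\omega$. Among the $d\in\acl(Aa)$ of finite rank over $A$, choose one minimising $U(a/Ad)$. By the Lascar inequalities, $U(a/Ad)\geq\omega$. If it were a successor, Fact~\ref{buechler} would give $c\in\acl(Aa)\setminus\acl(Ad)$ of finite rank over $Ad$, and $dc$ would contradict the choice of $d$. So $U(a/Ad)=\omega$. Stationary types of rank $\omega$ are regular, so $\tp(a/Ad)$ is isolated by hypothesis. By Theorem~\ref{main}, $\tp(d/A)$ is isolated too, and we conclude by~(1).

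The last assertion follows exactly as (ii) followed from (iv) in Theorem~\ref{main}.
\end{proof}

The counterexample is an instance of Hrushovski's predimension construction~\cite{newsm}, without collapse. For a finite graph $X$ let
$$\delta(X)=2|X|-(\text{the number of edges of }X).$$
This function is submodular. Let $\K$ be the class of graphs in which $\delta(X)\geq1$ for every finite nonempty set of vertices $X$. A subset $Z$ of a graph $Y$ is \emph{closed}, written $Z\leq Y$, if $\delta(X)\geq\delta(X\cap Z)$ for all finite $X\subseteq Y$. In a member of $\K$, every finite set has a finite closure.

Suppose $Y,W\in\K$, with $Z\leq Y$ and $Z\subseteq W$, and let $E$ be the free amalgam of $Y$ and $W$ over $Z$. For finite $X\subseteq E$ we have
$$\delta(X)-\delta(X\cap W)=\delta(X\cap Y)-\delta(X\cap Z)\geq0,$$
from which it follows that $W\leq E$ and $E\in\K$. So there is a countable generic graph $G\in\K$: whenever $Z\leq G$ and $Z\leq Y\in\K$ with $Y$ finite, $Y$ embeds in $G$ over $Z$ as a closed set.

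The graph $G$ is saturated. To see this, call a finite set $Z$ \emph{$m$-closed} if $\delta(Z\cup X)\geq\delta(Z)$ whenever $|X|\leq m$. Given finite $Z\leq Y$ in $\K$, every $m$-closed copy of $Z$ in $G$ extends to an $m$-closed copy of $Y$: amalgamate $Y$ freely with the closure $W$ of that copy, and embed the result over $W$ as a closed set. These statements are first-order. Hence $\omega$-saturated models of $\operatorname{Th}(G)$ have the extension property defining $G$, and are back-and-forth equivalent to it.

The general theory of saturated generic structures with free amalgamation~\cite{BS,wagner,VY} now yields the following.

\begin{fact}\label{generic}
The theory of $G$ is $\omega$-stable and weakly eliminates imaginaries. In a large saturated model:
\begin{itemize}
\item[(a)] the closed sets of vertices are the algebraically closed ones, and isomorphisms between closed sets are elementary;
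\item[(b)] closed sets $X,Y$ containing a closed set $Z$ are independent over $Z$ if and only if $X\cap Y=Z$, $X\cup Y$ is closed, and no edge joins $X\setminus Z$ to $Y\setminus Z$.
\end{itemize}
\end{fact}

\begin{example}[A generic graph]\label{graph}
Let $T=\operatorname{Th}(G)^{\mathrm{eq}}$, and let $p=\tp(a)$ where $a$ is a vertex such that $\{a\}$ is closed. Then $p$ is nonisolated of rank $\omega\cdot2$. Yet every regular type over $\acl(\emptyset)$ is isolated and $p$ is primitive, so that $p$ satisfies both $(\dagger)_{\mathrm{reg}}$ and the criterion of Proposition~\ref{omega}.
\end{example}

\begin{proof}
By Fact~\ref{generic}(a), $p(x)$ is axiomatised by saying that $\delta(X)\geq2$ for all finite $X\ni x$. For odd $n\geq5$, take the union of two edge-disjoint Hamiltonian cycles on $n$ vertices, and delete one edge to obtain a graph $Y_n$. Then $\delta(Y_n)=1$. A proper nonempty subset $X$ spans at most $2(|X|-1)$ edges, so that $\delta(X)\geq2$. Hence $Y_n$ embeds in $G$ as a closed set. Its vertices do not realise $p$, but they satisfy the axioms of $p$ concerning sets of size less than $n$. So $p$ is nonisolated.

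Every imaginary is interalgebraic with a finite closed set of vertices, and the only vertex in $\acl(a)$ is $a$. So $p$ is primitive.

Next, a realisation of a regular type over $\acl(\emptyset)$ is interalgebraic with a nonempty finite closed set $X$ of weight one. We claim that $\delta(X)=1$. If not, then there are $x,x'\in X$, possibly equal, that lie in no common subset $W\subseteq X$ with $\delta(W)=1$. Indeed, by submodularity the subsets with $\delta=1$ that contain a given $x$ are closed under unions, and so cannot cover $X$. Extend $X$ by two new vertices $u,v$ and the two edges $ux$ and $vx'$. We may realise this extension as a closed set. By the choice of $x$ and $x'$, we have $\delta(W\cup\{u,v\})\geq4$ for all $W\subseteq X$. So $\{u,v\}$, $\{u\}$ and $\{v\}$ are closed. By Fact~\ref{generic}(b), $u$ and $v$ are independent, while each forks with $X$. This contradicts weight one, and proves the claim.

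As $\delta(X)=1$, every copy of the graph $X$ is closed. So $\tp(X)$ is isolated by its quantifier-free diagram. By~(2) and finite multiplicity, the regular type we started with is isolated, as is its restriction to any subset of $\acl(\emptyset)$.

Now let $b\in\acl(a)$. By primitivity, either $a\in\acl(b)$, so that $a$ is independent from everything over $b$, or $b\in\acl(\emptyset)$, so that every type over $b$ with a regular stationarisation is isolated. Thus $p$ satisfies both conditions. In particular $U(p)\geq\omega\cdot2$, by Proposition~\ref{omega}.

It remains to bound the rank from above. For $Z\leq X$ with $X\setminus Z$ finite, let $\delta(X/Z)\geq0$ be $2|X\setminus Z|$ minus the number of edges of $X$ not contained in $Z$. Suppose that $X$ is closed, $Y\supseteq Z$ is closed, and $X'$ is the closure of $X\cup Y$. Then $X'\setminus Y$ is finite, and
$$\delta(X'/Y)\leq\delta(X\cup Y/Y)\leq\delta(X/X\cap Y)\leq\delta(X/Z).$$
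If equality holds throughout, then $X'=X\cup Y$ and no edge joins $X\setminus Y$ to $Y\setminus X$. In that case, by Fact~\ref{generic}(b), $X\nind_ZY$ forces $X\cap Y\neq Z$, and hence $|X'\setminus Y|<|X\setminus Z|$. So forking always lowers the ordinal $\omega\cdot\delta(X/Z)+|X\setminus Z|$, which by induction is an upper bound for $U(X/Z)$.

Take $X=\{a\}$ and $Z=\emptyset$. If $\delta(X'/Y)=2$ then $a\notin Y$, and by the above $a\ind Y$. So every forking extension of $p$ has $\delta(X'/Y)\leq1$, and hence has rank less than $\omega\cdot2$. Therefore $U(p)=\omega\cdot2$.
\end{proof}

\bigskip

\begin{thebibliography}{99}

\bibitem{BS}
John T. Baldwin and Niandong Shi.
\newblock Stable generic structures.
\newblock {\em Ann. Pure Appl. Logic}, 79(1):1--35, 1996.

\bibitem{pdme}
Jason Bell, St\'ephane Launois, Omar Le\'on S\'anchez, and Rahim Moosa.
\newblock Poisson algebras via model theory and differential-algebraic geometry.
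\newblock {\em J. Eur. Math. Soc.}, 19(7):2019--2049, 2017.

\bibitem{BHHL}
Elisabeth Bouscaren, Bradd Hart, Ehud Hrushovski, and Michael C. Laskowski.
\newblock Non-locally modular regular types in classifiable theories.
\newblock arXiv:1910.11404.

\bibitem{buechler}
Steven Buechler.
\newblock Coordinatization in superstable theories. II.
\newblock {\em Trans. Amer. Math. Soc.}, 307(1):411--417, 1988.

\bibitem{delon}
Fran\c{c}oise Delon.
\newblock Separably closed fields.
\newblock In {\em Model theory and algebraic geometry}, volume 1696 of {\em Lecture Notes in Math.} Springer, 1998.

\bibitem{FM}
James Freitag and Rahim Moosa.
\newblock Bounding nonminimality and a conjecture of Borovik-Cherlin.
\newblock arXiv:2106.02537.

\bibitem{newsm}
Ehud Hrushovski.
\newblock A new strongly minimal set.
\newblock {\em Ann. Pure Appl. Logic}, 62(2):147--166, 1993.

\bibitem{HS}
Ehud Hrushovski and Saharon Shelah.
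\newblock A dichotomy theorem for regular types.
\newblock {\em Ann. Pure Appl. Logic}, 45(2):157--169, 1989.

\bibitem{LSM}
Omar Le\'on S\'anchez and Rahim Moosa.
\newblock Isolated types of finite rank: an abstract Dixmier-Moeglin equivalence.
\newblock {\em Selecta Math. (N.S.)}, 25, 2019. Numbering as in arXiv:1712.00933.

\bibitem{survey}
Rahim Moosa.
\newblock Model theory and the DME: a survey.
\newblock arXiv:1911.02959.

\bibitem{MP}
Rahim Moosa and Anand Pillay.
\newblock Some model theory of fibrations and algebraic reductions.
\newblock {\em Selecta Math. (N.S.)}, 20(4):1067--1082, 2014.

\bibitem{pillay83}
Anand Pillay.
\newblock Countable models of stable theories.
\newblock {\em Proc. Amer. Math. Soc.}, 89(4):666--672, 1983.

\bibitem{gst}
Anand Pillay.
\newblock {\em Geometric stability theory}, volume~32 of {\em Oxford Logic Guides}.
\newblock Oxford University Press, 1996.

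\bibitem{VY}
Viktor Verbovskiy and Ikuo Yoneda.
\newblock CM-triviality and relational structures.
\newblock {\em Ann. Pure Appl. Logic}, 122:175--194, 2003.

\bibitem{wagner}
Frank O. Wagner.
\newblock Relational structures and dimensions.
\newblock In {\em Automorphisms of first-order structures}, pages 153--180. Oxford University Press, 1994.

\end{thebibliography}

\end{document}
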